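\documentclass[11pt]{amsart}

\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Problem}[Definition]{Problem}
\newtheorem{Remark}[Definition]{Remark}
\newtheorem{Example}[Definition]{Example}
\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Corollary}[Definition]{Corollary}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\arabic*)}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
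\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\eu}{\mathsf{e}}
\newcommand{\vir}{\mathrm{vir}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}

\title{Quantum cohomology of Brill--Noether varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Brill--Noether variety, quantum cohomology, abelianization}

\begin{document}

\begin{abstract}
We determine the genus-zero Gromov--Witten invariants of the variety $G^r_d(C)$ of linear series on a general curve, for all $g,r,d$ and all cohomology classes.
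As an application, we present the tautological part of the quantum cohomology ring by generators and relations. For $d\geq g-1$, the relations are determinants of Pad\'e approximants of the exponential function.
\end{abstract}

\maketitle

\tableofcontents

\setlength{\parskip}{1ex}

\section{Introduction}

\subsection{Motivation and background}

Let $C$ be a general complex curve of genus $g\geq 1$, and let $J=\Pic^d(C)$.
The \emph{Brill--Noether variety} $X=G^r_d(C)$ parametrizes pairs $(L,S)$, where $L\in J$ and $S\subset H^0(L)$ is a subspace of dimension $r+1$.
It is a nonempty smooth projective variety of dimension
$$
\rho=g-(r+1)(g-d+r)
$$
whenever $\rho\geq 0$ \cite{ACGH}, which we assume throughout.
Every rational curve in $X$ lies in a fiber of the projection $\pi:X\to J$.
These fibers are Grassmannians whose dimension jumps with $h^0(L)$, so the moduli spaces of stable maps usually have many components of excess dimension.

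For $r=0$, the variety $X$ is the symmetric product of $C$, whose cohomology ring was found by Macdonald \cite{Mac}.
Its small quantum cohomology was studied by Bertram and Thaddeus \cite{BT}.
They computed the invariants of degree $1$ and $2$ by means of the Harris--Tu formula \cite{HT}. They obtained the whole quantum product unless $\frac34 g\leq d<g-1$, and a presentation of the ring unless $\frac45 g-\frac35\leq d<g-1$.
We are concerned with the general form of their problem.

\begin{Problem} \label{Prob}
Determine the quantum cohomology of $G^r_d(C)$ for all $g$, $r$ and $d$.
\end{Problem}

For $r\geq1$, we know of no earlier computation, apart from the cases where $X$ is a Grassmann bundle or has no rational curves.
The closest results are the mirror theorems obtained from the abelian/nonabelian correspondence \cite{BCK,CKS,Web}, in particular those for zero loci in Grassmann bundles and for resolutions of determinantal varieties \cite{CLS,PSW}. Indeed, $X$ is a zero locus in a Grassmann bundle over $J$.

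Two difficulties separate such theorems from Problem~\ref{Prob}.
First, they describe the quantum product only up to a mirror map and a Birkhoff factorization. For $d<g-1$ the canonical class of $X$ is positive on rational curves, and neither correction can be ignored.
Second, they only see classes restricted from the Grassmann bundle. For $r=0$ these are all the classes, but for $r\geq1$ they are not in general.

\subsection{Main ideas and results}

We use rational cohomology, and write
$$
k=r+1,\qquad \delta=d-g+1,\qquad \bar q=(-1)^{k-1}q,
$$
where $q$ is the quantum parameter.
Let $x_1,\dots,x_k$ be the Chern roots of $S^\vee$, and set
$$
\Lambda=\bQ[x_1,\dots,x_k]^{S_k},\qquad \sA=H^*(J)\otimes\Lambda,\qquad \Delta=\prod_{i<j}(x_i-x_j).
$$
The image $\cT\subset H^*(X)$ of $\sA$ is the \emph{tautological ring}. We denote its orthogonal complement under the Poincar\'e pairing by $\cN$.
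With $\theta\in H^2(J)$ the class of the theta divisor, all our formulas are expressed through one Laurent series,
$$
\omega(x)=x^{-\delta}e^{\theta/x}.
$$

Our first result says that the quantum product of tautological classes is conjugate to the ordinary product of symmetric polynomials.
The conjugating map is an $H^*(J)[\![q]\!]$-linear automorphism $a\mapsto a^\sharp$ of $\sA[\![q]\!]$, with inverse $a\mapsto a^\flat$. It is computed from $\omega$ by a triangular recursion, which also produces a series $t\in\sA[\![q]\!]$ (see \S\ref{Sec-I}).

\begin{Theorem}[Thm.~\ref{Thm-product}] \label{Thm-intro-1}
For all $g,r,d$, and $a,b,c\in\sA$, we have $a*b=(a^\sharp b^\sharp/1^\sharp)^\flat$ and
$$
\sum_{m\geq0}q^m\langle a,b,c\rangle_m=\frac{(-1)^{\binom k2}}{k!}\int_J\Res\Bigg[\frac{a^\sharp b^\sharp c^\sharp}{1^\sharp}\,\Delta^2\prod_{i=1}^k\frac{\omega(x_i)}{1-\bar q\,\omega(x_i)e^{\partial t/\partial x_i}}\Bigg],
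$$
where $\Res$ takes the coefficient of $(x_1\cdots x_k)^{-1}$. Formulas of the same form give the invariants with any number of tautological insertions.
\end{Theorem}

For $d\geq g-1$ we solve the recursion in closed form (Prop.~\ref{Prop-closed}). The series $t$ is then independent of $x$, and
$$
\Big(\frac{\det(p_i(x_j))}{\Delta}\Big)^\sharp=\frac{\det\big((p_i-\bar q\,[\omega p_i]_+)(x_j)\big)}{\Delta}
$$
for polynomials $p_1,\dots,p_k$, where $[-]_+$ is the polynomial part.
This gives a quantum Harris--Tu formula and a quantum Chevalley formula (Cor.~\ref{Cor-closed}).

The remaining classes are treated by a dimension count. Gromov--Witten classes are supported on fiber powers of $X$ over $J$, and these are too small to detect more than a multiple of the diagonal.

\begin{Theorem}[Lemma~\ref{Lemma-Lefschetz}, Prop.~\ref{Prop-decomp}, Thm.~\ref{Thm-N}, Thm.~\ref{Thm-module}] \label{Thm-intro-2}
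We have $H^*(X)=\cT\oplus\cN$.
\begin{enumerate}
\item If $d\leq g-1$, every genus-zero invariant of positive degree with an insertion from $\cN$ vanishes.
\item If $d\geq g$, every genus-zero invariant with insertions from $\cN$ reduces to tautological ones by an explicit formula. As a module over the ring $(\cT[q],*)$,
$$
\cN[q]\cong\bigoplus_{i=0}^{\min(r,\delta)}\cN\big(G^{r-i}_{2g-2-d}(C)\big)\otimes\sB_i .
$$
Here $\sB_i$ is the small quantum cohomology ring of $\Gr(i,\delta)$, with parameter $(-1)^{k-i}q$, and $a\in\sA$ acts through $a^\sharp(x_1,\dots,x_i,0,\dots,0)$ modulo $H^{>0}(J)$.
\end{enumerate}
\end{Theorem}

Together, Thm.~\ref{Thm-intro-1} and Thm.~\ref{Thm-intro-2} solve Problem~\ref{Prob}, for the big quantum cohomology as well as the small one.

Finally, we find the relations.
Let $P_n/Q_n$ be the Pad\'e approximant of $\omega$ at infinity with monic denominator of degree $n$ (see \S\ref{Sec-Pade}).
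For a partition $\lambda$ with at most $k$ parts, put $n_i=\lambda_i+k-i$ and
$$
Q_\lambda=\frac{\det(Q_{n_i}(x_j))}{\Delta},\qquad \nu(\lambda)=\sum_{i:\,n_i\geq\delta}(2n_i+1-\delta).
$$

\begin{Theorem}[Thm.~\ref{Thm-presentation}] \label{Thm-intro-3}
For all $g,r,d$, we have $(\cT[\![q]\!],*)\cong\sA[\![q]\!]/\cJ$, where $\cJ$ is generated by the elements $\alpha\, Q_\lambda^\sharp$ with $\alpha\in H^*(J)$ and $\alpha\,\theta^{\nu(\lambda)}=0$. If $d\geq g-1$, then
$$
Q_\lambda^\sharp=\frac1\Delta\det\big(Q_{n_i}(x_j)-\bar q\,P_{n_i}(x_j)\big).
$$
\end{Theorem}

\begin{Remark}
For $d<g-1$ we have a closed formula for $\sharp$ only modulo $q^3$; the higher terms are given by the recursion. For the small quantum product finitely many steps suffice, since the invariants of degree $m>0$ vanish for dimension reasons when $m(g-1-d)>\rho-3$.
\end{Remark}

\begin{Remark}
Several ingredients are due to others.
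The $I$-function we use is that of \cite{BCK}, with insertions as in \cite{CK,Web}.
The technique of extracting ring relations from $I$-functions with insertions at $z=0$, in terms of antisymmetrized abelian relations and truncated quotients of Chern polynomials, is used by Zhang and Zhou \cite{ZZ} for the quasimap quantum cohomology of linear GIT quotients.
Our comparison with stable maps is Givental's localization argument \cite{Giv}; we include it because we need it for all insertions, together with the pairing.
Lemma~\ref{Lemma-Lefschetz} adapts an argument of Fulton and Lazarsfeld \cite{FL}; see \cite{Deb,FF} for related Lefschetz theorems.
The additive decomposition of $H^*(X)$ in Prop.~\ref{Prop-decomp} is a form of Jiang's Quot formula \cite{Jia}.
\end{Remark}

\section{Brill--Noether varieties}

In this section, we recall the determinantal construction of $X$, and reduce its tautological invariants to equivariant invariants of a Grassmannian.

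\subsection{Degeneracy loci} \label{Sec-deg}

Fix a Poincar\'e bundle on $C\times J$, trivial along one point of $C$.
We use the following facts from \cite[Ch.~IV, V, VII]{ACGH}.
\begin{itemize}
\item There is a map of vector bundles $\sigma:E\to F$ on $J$, with kernel $H^0(L)$ and cokernel $H^1(L)$ at each $L\in J$. The ranks $N$ of $E$ and $M=N-\delta$ of $F$ may be taken as large as we like.
\item We have $c(F-E)=e^\theta$, and $E^\vee\otimes F$ is ample.
\item By Gieseker's theorem, the derivative $T_LJ\to\Hom(H^0(L),H^1(L))$ of $\sigma$ is surjective for every $L$. This is the only way in which we use that $C$ is general.
\end{itemize}

The last fact says that $\sigma$, viewed locally as a map to the space of matrices, is transverse to all $GL_N\times GL_M$-orbits.
Hence if a smooth variety maps equivariantly to the space of matrices, its pullback along $\sigma$ is smooth of the expected dimension.
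In particular,
$$
J_c:=\{L\in J\mid h^1(L)=c\}
$$
is empty or smooth of dimension $\rho_c:=g-c(c+\delta)$.
Similarly, let $Y=\Gr(k,E)$, with tautological subbundle $S$. Then $\iota:X\hookrightarrow Y$ is the zero locus of a transverse section of
$$
\cV:=S^\vee\otimes F .
$$
We have $\cT=\iota^*H^*(Y)$. We write $s_\lambda\in\Lambda$ for the Schur polynomials, and $\eta=x_1+\dots+x_k$. An element of $\sA$ and its image in cohomology are denoted by the same letter.

\subsection{Gromov--Witten invariants} \label{Sec-GW}

Let $\Mbar_n(X,m)$ be the moduli space of $n$-pointed genus-zero stable maps to $X$ on which $\eta$ has degree $m$.\footnote{This may group several curve classes together. They can be separated by the divisor equation, since we compute the invariants with all insertions.}
Set
$$
[a_2,\dots,a_n]_m:=\ev_{1*}\Big(\prod_{l\geq2}\ev_l^*a_l\cap[\Mbar_n(X,m)]^\vir\Big),\qquad
\langle a_1,\dots,a_n\rangle_m:=\int_Xa_1\cdot[a_2,\dots,a_n]_m .
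$$
The \emph{big quantum product} is
$$
a*_\tau b:=\sum_{m,n\geq0}\frac{q^m}{n!}\,[a,b,\underbrace{\tau,\dots,\tau}_n]_m ,
$$
and the \emph{small quantum product} is $*=*_0$.
Since $J$ has no rational curves, $\pi\circ\ev_l$ does not depend on $l$, and the brackets are $H^*(J)$-multilinear.

For the same reason, $\Mbar_n(Y,m)$ is a fiber bundle over $J$ with smooth fiber $\Mbar_n(\Gr(k,N),m)$.
The bundle $\cV$ is globally generated on the fibers of $Y\to J$. So there are vector bundles $\cV_m$ and $\cV'_m$ on $\Mbar_n(Y,m)$, with fibers $H^0(\Sigma,\phi^*\cV)$ and $H^0(\Sigma,\phi^*\cV(-p_1))$ at a stable map $\phi:(\Sigma,p_1,\dots,p_n)\to Y$.
The \emph{twisted brackets} are
$$
[a_2,\dots,a_n]^{\mathrm{tw}}_m:=\ev_{1*}\Big(\eu(\cV'_m)\prod_{l\geq2}\ev_l^*a_l\Big)\ \in H^*(Y),
$$
where $\eu$ is the Euler class.

\begin{Lemma} \label{Lemma-ambient}
For $a_l\in H^*(Y)$, we have $[\iota^*a_2,\dots,\iota^*a_n]_m=\iota^*[a_2,\dots,a_n]^{\mathrm{tw}}_m$. In particular, brackets of tautological classes are tautological.
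\end{Lemma}

\begin{proof}
By \cite{KKP}, the virtual class of $\Mbar_n(X,m)$ is the localized Euler class of the section of $\cV_m$ induced by $\sigma$.
The exact sequence $0\to\cV'_m\to\cV_m\to\ev_1^*\cV\to0$ shows that its image in $\ev_1^{-1}(X)$ is $\eu(\cV'_m)\cap\iota^![\Mbar_n(Y,m)]$.
Now push forward by $\ev_1$, as in \cite[Prop.~4]{Pan}.
\end{proof}

The twisted brackets are also defined in the $GL_N\times GL_M$-equivariant cohomology of $\Gr(k,N)$, where $E$ and $F$ are the standard representations.
Pulling back along the classifying map of the bundles $E$ and $F$ on $J$ turns these into the twisted brackets of $Y$.

\section{Quantum product of tautological classes}

\subsection{$I$-functions with insertions} \label{Sec-I}

Let $R$ be a commutative $\bQ$-algebra, equipped with a series
$$
\omega(x)=x^{-\delta}\sum_{n\geq0}c_nx^{-n},\qquad c_n\in R,\quad c_0=1 .
$$
We set $c_n=0$ for $n<0$. For $X$ we take $R=\bQ[\theta]$ and $c_n=c_n(F-E)=\theta^n/n!$. The constructions below commute with homomorphisms of $R$.

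Let $\tau=\sum_l\tau_l b_l$, where the $b_l\in\Lambda$ are finitely many polynomials and the $\tau_l$ are formal variables. Denote
$$
\sL:=(R\otimes\Lambda)[\![q,\tau]\!],\qquad \sL_z:=(R\otimes\Lambda[z])[\![q,\tau]\!].
$$

\begin{Definition}
Let $f\in(R\otimes\Lambda[z^{\pm1}])[\![q,\tau]\!]$. The \emph{$I$-function with insertion} $f$ is
$$
\bI[f]:=\sum_{\bfm\in\bZ_{\geq0}^k}\bar q^{\,|\bfm|}\,\frac{\Delta(x+\bfm z)}{\Delta(x)}\,f(x+\bfm z)\prod_{i=1}^k\prod_{n=1}^{m_i}\omega(x_i+nz),
$$
where $|\bfm|=m_1+\dots+m_k$, and each $\omega(x_i+nz)$ is expanded in $z^{-1}$.
\end{Definition}

The product $\Delta\cdot\bI[f]$ is antisymmetric in $x$, so $\bI[f]\in(R\otimes\Lambda)(\!(z^{-1})\!)[\![q,\tau]\!]$. Note that $\bI[f]\equiv f$ modulo $q$.

\begin{Lemma} \label{Lemma-recursion}
\begin{enumerate}
\item There are unique $\tilde1\in\sL_z$ and $t\in\sL$, with $t|_{q=\tau=0}=0$, such that
$$
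\bI[\tilde1\,e^{t/z}]=1+\tau z^{-1}+O(z^{-2}).
$$
\item For any $a\in\sL$ there is a unique $\tilde a\in\sL_z$ such that $\bI[\tilde a\,e^{t/z}]=a+O(z^{-1})$.
\end{enumerate}
Modulo $q$, we have $t\equiv\tau$ and $\tilde a\equiv a$.
\end{Lemma}

\begin{proof}
Let a subscript $n$ denote the part of total degree $n$ in $(q,\tau)$.
In 1), degree $0$ forces $\tilde1_0=1$. For $n>0$,
$$
\bI[\tilde1\,e^{t/z}]_n=\tilde1_n+t_nz^{-1}+(\text{terms depending only on }\tilde1_l,\ t_l\text{ with }l<n).
$$
The nonnegative powers of $z$ determine $\tilde1_n$, and the coefficient of $z^{-1}$ determines $t_n$.
The proof of 2) is the same. Modulo $q$, the equations are solved by $t=\tau$ and $\tilde a=a$.
\end{proof}

\begin{Definition}
For $a\in\sL$, set $a^\sharp:=\tilde a|_{z=0}$. This is an $R[\![q,\tau]\!]$-linear automorphism of $\sL$, whose inverse we denote by $\flat$. The \emph{trace} of $f\in\sL$ is
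$$
\Tr(f):=\frac{(-1)^{\binom k2}}{k!}\Res\Bigg[f\,\Delta^2\prod_{i=1}^k\frac{\omega(x_i)}{1-\bar q\,\omega(x_i)e^{\partial t/\partial x_i}}\Bigg]\ \in R[\![q,\tau]\!].
$$
Here the bracket is expanded in $q$ and $\tau$, with coefficients Laurent series in the $x_i^{-1}$, and $\Res$ is the coefficient of $(x_1\cdots x_k)^{-1}$.
\end{Definition}

For $R=\bQ[\theta]$, we extend $\sharp$, $\flat$ and $\Tr$ to $\sA[\![q,\tau]\!]$ by $H^*(J)$-linearity.

\subsection{Localization on the Grassmannian} \label{Sec-loc}

In this subsection, we work on $\Gr(k,N)$, equivariantly for the maximal torus of $GL_N\times GL_M$.
Let $-u_1,\dots,-u_N$ and $-v_1,\dots,-v_M$ be the weights of $E$ and $F$. We take
$$
R=\bQ[u,v],\qquad \omega(x)=\frac{\prod_\beta(x-v_\beta)}{\prod_\alpha(x-u_\alpha)},
$$
so that $c_n=c_n(F-E)$ again. Let $K$ be the fraction field of $R$, and let $\omega_\alpha$ be the residue of $\omega$ at $u_\alpha$.

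The fixed points are the $k$-subsets $I\subset\{1,\dots,N\}$. A class $A$ is determined by its restrictions $A_I=A|_{x=u_I}$, where $u_I=(u_i)_{i\in I}$. The twisted pairing is
$$
(A,B):=\int_{\Gr(k,N)}A\,B\,\eu(\cV)=\sum_I\mu_IA_IB_I,\qquad \mu_I=(-1)^{\binom k2}\Delta(u_I)^2\prod_{i\in I}\omega_i\neq0 .
$$
Let $*_\tau$ be the product defined by the twisted brackets, and let
$$
\bS(a):=a+\sum_{(m,n)\neq(0,0)}\frac{q^m}{n!}\ev_{1*}\Big(\frac{\eu(\cV'_m)\,\ev_2^*a}{z-\psi_1}\prod_{l=3}^{n+2}\ev_l^*\tau\Big),
$$
extended linearly in $z$, $q$ and $\tau$. Put $D=\eta+zq\,\partial_q$.
The twisted theory satisfies the WDVV, string and divisor equations and the topological recursion relations. Consequently $*_\tau$ is commutative and associative with identity $1$, and \cite{Giv,Pan,CG}
\begin{gather}
\bS(a)=a+O(z^{-1}),\qquad \bS(1)=1+\tau z^{-1}+O(z^{-2}),\qquad \bS(a)\equiv ae^{\tau/z}\mod q, \label{eqn-S1}\\
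D\,\bS(a)=\bS(\eta*_\tau a+zq\,\partial_qa),\qquad \big(\bS(a)(z),\,\bS(b)(-z)\big)=(a,b), \label{eqn-S2}
\end{gather}
for $a,b$ independent of $z$.

\begin{Definition}
Let $A=(A_I)$ and $B=(B_I)$ be collections of elements of $K(z)[\![q,\tau]\!]$.
\begin{itemize}
\item $A$ is \emph{recursive} if, apart from $0$ and $\infty$, the coefficients of $A_I$ have only simple poles at the points $z_0=(u_j-u_i)/n$, for $i\in I$, $j\notin I$, $n\geq1$, and
\begin{equation} \label{eqn-rec}
\operatorname*{Res}_{z=z_0}A_I=\frac{\bar q^{\,n}\omega_j}{n}\prod_{c=1}^{n-1}\omega(u_i+cz_0)\prod_{l\in I\setminus\{i\}}\frac{u_j-u_l}{u_i-u_l}\cdot A_{I'}(z_0),
\end{equation}
where $I'$ is obtained from $I$ by replacing $i$ with $j$.
\item The pair $(A,B)$ is \emph{regular} if, for all $\varphi\in K[y]$, the coefficients of $\big(\varphi(D)A(z),B(-z)\big)$ are polynomials in $z$.
\end{itemize}
\end{Definition}

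\begin{Lemma} \label{Lemma-S}
For $a,b\in\sL$, the series $\bS(a)$ is recursive and the pair $(\bS(a),\bS(b))$ is regular.
\end{Lemma}

\begin{proof}
Regularity follows from \eqref{eqn-S2}.
For the recursion, compute $\bS(a)_I$ by localization.
If the first marking $p_1$ lies on a contracted component, then $\psi_1$ is nilpotent on the fixed locus, and we only get a pole at $z=0$.

Otherwise $p_1$ lies on an $n$-fold cover $\phi$ of the line joining $I$ to some $I'$, and $\psi_1=z_0$.
The weights of $H^0(\phi^*\cV(-p_1))$ are $u_i+cz_0-v_\beta$, for $1\leq c\leq n$.
The nonzero weights of $H^0(\phi^*T_{\Gr}(-p_1))$ are $cz_0$, for $-n<c\leq n$, $c\neq0$, together with
$$
u_i+cz_0-u_\alpha\quad(\alpha\notin I\cup\{j\}),\qquad u_l-u_j+cz_0\quad(l\in I\setminus\{i\}),\qquad 1\leq c\leq n .
$$
Since $u_j=u_i+nz_0$, we have
$$
\prod_{c=1}^n(u_l-u_j+cz_0)=(-1)^n\,\frac{u_i-u_l}{u_j-u_l}\prod_{c=1}^n(u_i+cz_0-u_l).
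$$
So the ratio of the two Euler classes, multiplied by $q^n/n$, is the factor in front of $A_{I'}(z_0)$ in \eqref{eqn-rec}.
The tangent weight of the cover at its other end is $z_0$. Hence the sum over the rest of the curve, including the case where that end is the second marking, is $\bS(a)_{I'}(z_0)$.
\end{proof}

\begin{Lemma} \label{Lemma-I}
Let $f,f'\in\sL_z$, and put $A=\bI[fe^{t/z}]$, $A'=\bI[f'e^{t/z}]$, and $h:=\eta+q\,\partial_qt$.
\begin{enumerate}
\item $A$ is recursive.
\item $DA=\bI[(hf+zq\,\partial_qf)e^{t/z}]$.
\item The pair $(A,A')$ is regular, and $\big(A(z),A'(-z)\big)\big|_{z=0}=\Tr(ff'|_{z=0})$.
\end{enumerate}
\end{Lemma}

\begin{proof}
1): The nonzero finite poles of $(\Delta A)(u_I)$ are among the points $z_0=(u_j-u_i)/n$, with $i\in I$ and $j\neq i$.
Such a point determines $(i,j,n)$, so the only singular factor there is $\omega(u_i+nz)$. It has residue $\omega_j/n$, and it occurs in the terms with $m_i\geq n$.
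Replacing $m_i$ by $m_i+n$ in the sum, we obtain
$$
\operatorname*{Res}_{z=z_0}(\Delta A)(u_I)=\frac{\bar q^{\,n}\omega_j}{n}\prod_{c=1}^{n-1}\omega(u_i+cz_0)\cdot(\Delta A)(u')\big|_{z=z_0},
$$
where $u'$ is the tuple $u_I$ with $u_i$ replaced by $u_j$.
If $j\in I$, this vanishes by antisymmetry. If $j\notin I$, division by $\Delta(u_I)$ gives \eqref{eqn-rec}.

2) follows from $\eta(x+\bfm z)=\eta+|\bfm|z$.

3): We claim that $\big(A(z),A'(-z)\big)$ is equal to
\begin{equation} \label{eqn-pairing}
\frac{(-1)^{\binom k2}}{k!}\sum_{\bfm}\bar q^{\,|\bfm|}\Res\Bigg[(\Delta f)(x+\bfm z,z)\,(\Delta f')(x,-z)\,e^{\frac{t(x+\bfm z)-t(x)}{z}}\prod_{i=1}^k\prod_{n=0}^{m_i}\omega(x_i+nz)\Bigg],
\end{equation}
where now $\omega(x_i+nz)$ is expanded in $x_i^{-1}$.
Indeed, $\Res$ is the sum of the residues at all finite poles. These are $x_i=u_{\alpha_i}-m''_iz$, where $\bfm=\bfm'+\bfm''$ with $\bfm',\bfm''\geq0$. The residue of the last product there is
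$$
\prod_{i=1}^k\Big(\omega_{\alpha_i}\prod_{n=1}^{m'_i}\omega(u_{\alpha_i}+nz)\prod_{n=1}^{m''_i}\omega(u_{\alpha_i}-nz)\Big).
$$
For fixed $\alpha=(\alpha_1,\dots,\alpha_k)$, the sum over $\bfm'$ and $\bfm''$ is therefore $(\Delta A)(u_\alpha,z)\,(\Delta A')(u_\alpha,-z)\prod_i\omega_{\alpha_i}$.
Tuples $\alpha$ with a repeated entry contribute zero, and each subset $I$ arises from $k!$ tuples. This proves the claim.

Every coefficient of \eqref{eqn-pairing} is a polynomial in $z$. At $z=0$ the exponent becomes $\sum_im_i\,\partial t/\partial x_i$, and the sum over $\bfm$ gives $\Tr(ff'|_{z=0})$. Regularity now follows from 2).
\end{proof}

\begin{Proposition} \label{Prop-mirror}
For all $a\in\sL$, we have $\bS(a)=\bI[\tilde a\,e^{t/z}]$ in the equivariant cohomology of $\Gr(k,N)$.
\end{Proposition}

\begin{proof}
We first take $a=1$. Let $A=\bS(1)$, $A'=\bI[\tilde1\,e^{t/z}]$, and suppose that $B=A-A'\neq0$.
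Let $b=(b_I)$ be a nonzero coefficient of $B$, at a monomial in $(q,\tau)$ of minimal total degree, and let $m$ be the exponent of $q$ in this monomial.
We have $m\geq1$, since $A\equiv A'$ modulo $q$.
By \eqref{eqn-rec} and minimality, $b_I$ has no poles other than $0$ and $\infty$. As $B=O(z^{-2})$, we get $b_I\in z^{-2}K[z^{-1}]$.

The pairs $(A,A)$ and $(A',A')$ are regular, and $A$ and $A'$ have constant term $1$. Subtracting, we see that
$$
\sum_I\mu_I\big(\varphi(\eta_I+mz)\,b_I(z)+\varphi(\eta_I)\,b_I(-z)\big)
$$
is a polynomial in $z$ for every $\varphi$.
The values $\eta_I$ are distinct. Fix $I$, and take $\varphi=(y-\eta_I)\varphi_I$, where $\varphi_I=\prod_{I'\neq I}(y-\eta_{I'})^n$ with $n\gg0$.
It follows that $zb_I(z)$ is regular at $0$. Hence $b_I=0$ for all $I$, a contradiction.

For general $a$, let $B=\bS(a)-\bI[\tilde a\,e^{t/z}]$. It is recursive and $O(z^{-1})$, and the pair $(B,A)$ is regular because $A=A'$.
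A minimal nonzero coefficient $b$ would satisfy $b_I\in z^{-1}K[z^{-1}]$, with $\sum_I\mu_I\varphi(\eta_I+mz)b_I(z)$ a polynomial for every $\varphi$. Taking $\varphi=\varphi_I$ gives $b_I=0$.
\end{proof}

\subsection{The product formula}

\begin{Theorem} \label{Thm-product}
For all $g,r,d$, and $a,b,c\in\sA$, the following hold on $X$:
$$
a*_\tau b=\Big(\frac{a^\sharp b^\sharp}{1^\sharp}\Big)^\flat,\qquad
\sum_{m,n\geq0}\frac{q^m}{n!}\langle a,b,c,\underbrace{\tau,\dots,\tau}_n\rangle_m=\int_J\Tr\Big(\frac{a^\sharp b^\sharp c^\sharp}{1^\sharp}\Big).
$$
\end{Theorem}

\begin{proof}
By $H^*(J)$-linearity we may assume $a,b,c\in\Lambda$. We begin in the setting of \S\ref{Sec-loc}.
Prop.~\ref{Prop-mirror}, Lemma~\ref{Lemma-I} 3) and \eqref{eqn-S2} give
\begin{equation} \label{eqn-isometry}
(a,b)=\Tr(a^\sharp b^\sharp),\qquad a,b\in\sL .
\end{equation}

Extend $a\mapsto\tilde a$ linearly in $z$. This is an automorphism of $\sL_z$, for which Prop.~\ref{Prop-mirror} remains true.
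Given $a\in\sL$, write $h\tilde a+zq\,\partial_q\tilde a=\tilde f$, with $f\in\sL_z$.
By Lemma~\ref{Lemma-I} 2) and \eqref{eqn-S2},
$$
\bS(f)=D\,\bS(a)=\bS(\eta*_\tau a+zq\,\partial_qa).
$$
The operator $\bS$ is injective on cohomology, so $f|_{z=0}=\eta*_\tau a$ in cohomology. Since $(f|_{z=0})^\sharp=ha^\sharp$, this means
\begin{equation} \label{eqn-divisor}
\eta*_\tau a=(h\,a^\sharp)^\flat .
\end{equation}

Now extend scalars to $K$. As the $\eta_I$ are distinct, the quantum powers of $\eta$ span the cohomology over $K[\![q,\tau]\!]$.
So multiplication by $a$ is $\varphi(\eta\,*_\tau)$, for some $\varphi\in K[\![q,\tau]\!][y]$.
By \eqref{eqn-isometry} and \eqref{eqn-divisor},
$$
(a*_\tau b,c)=\Tr\big(\varphi(h)\,b^\sharp c^\sharp\big).
$$
The right side does not change if we replace $(b,c)$ by $(1,c')$, where $c'=(b^\sharp c^\sharp/1^\sharp)^\flat$. Therefore
$$
(a*_\tau b,c)=(a,c')=\Tr\Big(\frac{a^\sharp b^\sharp c^\sharp}{1^\sharp}\Big)=\Big(\Big(\frac{a^\sharp b^\sharp}{1^\sharp}\Big)^\flat,c\Big).
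$$
The pairing is nondegenerate over $K$, so $a*_\tau b=(a^\sharp b^\sharp/1^\sharp)^\flat$.

For $a,b,c\in\Lambda$, the right sides of these identities involve $u$ and $v$ only through the classes $c_n(F-E)$. Hence the identities hold in $GL_N\times GL_M$-equivariant cohomology, and pull back to $Y$ and $J$.
Restricting to $X$ by Lemma~\ref{Lemma-ambient}, and using $\iota_*1=\eu(\cV)$, we obtain the theorem.
\end{proof}

\subsection{Closed formulas} \label{Sec-closed}

In this subsection, $\tau=0$ and $c_n=\theta^n/n!$.
For a Laurent series $f$ in $x^{-1}$, let $[f]_+$ be its polynomial part, and $[f]_-=f-[f]_+$. For a polynomial $p(x)$, set
$$
\sP p:=[\omega p]_+,\qquad \sP'p:=\text{the coefficient of $z^0$ in }\ \omega(x+z)\cdot[\omega p]_-(x+2z).
$$
Multiplication by $\Delta$ identifies $\Lambda$ with $\bigwedge^k\bQ[x]$. So an operator $\mathsf O$ on polynomials in one variable induces an operator $\bigwedge\mathsf O$ on symmetric polynomials, which sends $\det(p_i(x_j))/\Delta$ to $\det((\mathsf Op_i)(x_j))/\Delta$.

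\begin{Proposition} \label{Prop-closed}
\begin{enumerate}
\item If $\delta\geq0$, then $\sharp=\bigwedge(1-\bar q\,\sP)$. Moreover,
$$
(t,\,1^\sharp)=\begin{cases}(0,\ 1), & \delta\geq2,\\ (-\bar q,\ 1), & \delta=1,\\ \big(\theta\log(1-\bar q),\ (1-\bar q)^k\big), & \delta=0.\end{cases}
$$
\item If $\delta<0$, then $\sharp\equiv\bigwedge(1-\bar q\,\sP-q^2\sP')$ modulo $q^3$, and $t\equiv-\bar q\,c_{1-\delta}$ modulo $q^2$.
\end{enumerate}
\end{Proposition}

\begin{proof}
We have $\bI=\bigwedge\bI_1$, where $\bI_1p=\sum_{m\geq0}\bar q^{\,m}p(x+mz)\prod_{n=1}^m\omega(x+nz)$.
Let $\mathsf Op=p-\bar q\,(\sP p)(x+z)$. The sum telescopes to
\begin{equation} \label{eqn-telescope}
\bI_1\mathsf Op=p+\sum_{m\geq1}\bar q^{\,m}\,[\omega p]_-(x+mz)\prod_{n=1}^{m-1}\omega(x+nz).
\end{equation}

1): If $\delta\geq0$, the right side is $p+\gamma\Res(\omega p)\,z^{-1}+O(z^{-2})$, where $\gamma=\bar q$ for $\delta>0$ and $\gamma=-\log(1-\bar q)$ for $\delta=0$.
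Thus $\bI[(\bigwedge\mathsf O)a]=a+O(z^{-1})$ for every $a$.

The element $1$ corresponds to $x^{k-1}\wedge\dots\wedge x\wedge1$. Replacing any factor but the last by a constant gives zero, and $\Res\omega=c_{1-\delta}$. So
$$
\bI\big[({\textstyle\bigwedge}\mathsf O)1\big]=1+\gamma\,c_{1-\delta}\,z^{-1}+O(z^{-2}).
$$
As $\gamma c_{1-\delta}$ is independent of $x$, the equations of Lemma~\ref{Lemma-recursion} are solved by $t=-\gamma c_{1-\delta}$ and $\tilde a=(\bigwedge\mathsf O)a$. Now set $z=0$.
Finally, $1^\sharp$ is the determinant of $1-\bar q\,\sP$ on polynomials of degree less than $k$. This operator is triangular, with diagonal entries $1$ if $\delta>0$ and $1-\bar q$ if $\delta=0$.

2): The same computation at first order gives $t$ modulo $q^2$.
Subtract from $\mathsf Op$ the nonnegative powers of $z$ in the term $m=2$ of \eqref{eqn-telescope}. With this new $\mathsf O$, we have $\bI[(\bigwedge\mathsf O)a]=a+O(z^{-1})$ modulo $q^3$.
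This remains true modulo $q^3$ after inserting $e^{t/z}$, since the linear term of $t$ is independent of $x$. Hence $\tilde a\equiv(\bigwedge\mathsf O)a$ modulo $q^3$.
\end{proof}

\begin{Corollary} \label{Cor-closed}
Suppose that $d\geq g-1$.
\begin{enumerate}
\item \emph{(Quantum Harris--Tu formula)} We have
$$
\Tr(s_\lambda)=\det\big(\Theta_{g-d+r+\lambda_i-i+j}\big)_{1\leq i,j\leq k},\qquad
\Theta_n=\sum_{m\geq0,\ m\delta\leq n}\bar q^{\,m}\,\frac{((m+1)\theta)^{n-m\delta}}{(n-m\delta)!}.
$$
\item \emph{(Quantum Chevalley formula)} Let $\hat q=\bar q$ if $d\geq g$, and $\hat q=\bar q/(1-\bar q)$ if $d=g-1$. If $\lambda_k=0$, then $\eta*s_\lambda=\eta\,s_\lambda$. Otherwise,
$$
\eta*s_\lambda=\eta\,s_\lambda+\hat q\,\Big(\sum_{i=1}^k(-1)^{k-i}\,c_{\lambda_i+k-i+1-\delta}\,s_{\lambda^{(i)}}-c_{1-\delta}\,s_\lambda\Big),
$$
where $\lambda^{(i)}=(\lambda_1,\dots,\lambda_{i-1},\lambda_{i+1}-1,\dots,\lambda_k-1,0)$.
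\end{enumerate}
\end{Corollary}

\begin{proof}
1): The residue of $x^n\omega/(1-\bar q\omega)$ is $\Theta_{n+1-\delta}$. Expand $\Delta$ and $\Delta s_\lambda$ as determinants in the definition of $\Tr$.

2): We apply \eqref{eqn-divisor}, with $h=\eta-\hat q\,c_{1-\delta}$.
On $\bigwedge^k\bQ[x]$, the class $\eta$ acts as the derivation induced by multiplication by $x$.
Since $\sP(xp)=x\,\sP p+\Res(\omega p)$, we have
$$
(1-\bar q\,\sP)^{-1}\,x\,(1-\bar q\,\sP)\,p=xp+\hat q\Res(\omega p).
$$
Apply the induced derivation to $x^{\lambda_1+k-1}\wedge\dots\wedge x^{\lambda_k}$.
\end{proof}

\begin{Example}
Let $r=0$ and $d=g$. Then Cor.~\ref{Cor-closed} gives $\eta*\eta=\eta^2+q(\theta-\eta)$, in agreement with \cite{BT}.
For $r=1$ and $d=g-1$, it gives
$$
\eta*s_{11}=\eta\,s_{11}+\frac{q}{1+q}\Big(\frac{\theta^3}{6}-\frac{\theta^2}{2}\,\eta+\theta\,s_{11}\Big).
$$
By the Thom--Porteous formula, the class in parentheses is that of the locus of incomplete pencils.
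\end{Example}

\begin{Example}
Let $r=1$ and $d=g-2$. The coefficient of $q^2z^{-1}$ in $\bS(a)$ is the bracket $[a]_2$.
For $p=x^n$, the coefficient of $q^2z^{-1}$ in \eqref{eqn-telescope} is $\frac14c_{n+2}\,x+\frac12c_1c_{n+2}+\frac14c_{n+3}$. Prop.~\ref{Prop-mirror} then gives
$$
[s_{11}]_2=-\frac{11}{480}\,\theta^5+\frac3{32}\,\theta^4\eta-\frac7{24}\,\theta^3s_{11}.
$$
For $g=12$, the rational curves of the sixfold $G^1_{10}(C)$ lie in $462$ disjoint planes, one for each $g^2_{10}$.
Pairing with $\eta$ and using the divisor equation, we find $\langle s_{11}\rangle_2=462/8$.
\end{Example}

\section{Non-tautological classes}

In this section, we describe $\cN$ and compute the invariants with insertions from it.

\subsection{A Lefschetz theorem for $d\leq g-1$}

\begin{Lemma} \label{Lemma-Lefschetz}
If $\delta\leq0$, then $H^*(X)=\cT\oplus\cN$ and $\cN\subset H^\rho(X)$.
\end{Lemma}

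\begin{proof}
We write $\bP(-)$ for the bundle of lines.
Let $U\subset\bP(S\otimes F^\vee)$, over $Y$, and $U_0\subset\bP(E\otimes F^\vee)$, over $J$, be the open sets of lines on which $\sigma$ does not vanish.
Then $U\to Y\setminus X$ is a bundle of affine spaces, and $U_0$ is affine because $E^\vee\otimes F$ is ample.

The natural map $U\to U_0$ is proper.
The maps $F\to S$ of rank $k-n$ form a locus of codimension $n(M-k+n)$ in $U$. The fibers of $U\to U_0$ through this locus have dimension $n(N-k)$, which is no larger, as $N\leq M$.
So the map is semismall, and the direct image of $\bQ[\dim U]$ is perverse \cite{dCM}.
By Artin vanishing, $H^n(Y\setminus X)=H^n(U)=0$ for $n\geq\dim Y+kM$.
Poincar\'e duality then gives $H^n(Y,X)=0$ for $n\leq\dim Y-kM=\rho$.

It follows that $\cT^n=H^n(X)$ for $n<\rho$. Let $H$ be an ample class restricted from $Y$. By hard Lefschetz, $\cT^n=H^n(X)$ also for $n>\rho$, so $\cN\subset H^\rho(X)$.
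Finally, $\cT^\rho$ is a Hodge substructure containing $H\cdot H^{\rho-2}(X)$. It is therefore the orthogonal sum of this space and a Hodge substructure of the primitive cohomology. By hard Lefschetz and the Hodge--Riemann relations, the pairing on $\cT^\rho$ is nondegenerate.
\end{proof}

In particular, for $\delta\leq0$, cup product with a tautological class of positive degree annihilates $\cN$.

\subsection{Residual linear series for $d\geq g$} \label{Sec-residual}

In this subsection, $\delta>0$. The indices $i,j$ will satisfy $i+j=k$ and $0\leq i\leq\min(k,\delta)$. Let
$$
X_j:=\{(L,W)\mid L\in J,\ W\subset H^1(L)^\vee,\ \dim W=j\}\ \subset\ \Gr(j,F^\vee).
$$
By Serre duality, $X_j\cong G^{j-1}_{2g-2-d}(C)$ for $j\geq1$, while $X_0=J$. It is smooth of dimension $\rho_j$, or empty if $\rho_j<0$.
Lemma~\ref{Lemma-Lefschetz} applies to it, and gives
$$
H^*(X_j)=\cT_j\oplus\cN_j,\qquad \cN_j\subset H^{\rho_j}(X_j),\qquad \cN_0=0 .
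$$
The fiber of $X_j$ over a point of $J_c$ is $\Gr(j,c)$. Since $\rho_j-\rho_c=(c-j)(c+j+\delta)$, we have
\begin{equation} \label{eqn-small}
2j(c-j)\leq\rho_j-\rho_c\quad\text{for }c\geq j,\qquad\text{with equality only if }c=j .
\end{equation}
Thus $X_j$ is a small resolution of the closure of $J_j$.

By \S\ref{Sec-deg}, the fiber product $\Gamma_j=X\times_JX_j$ is smooth, of dimension $\rho-j(\delta-i)=\rho_j+k(\delta-i)$. Let $\pr$ and $\pr'$ be its projections to $X$ and $X_j$.
For a partition $\lambda$ inside the $i\times(\delta-i)$ rectangle, with complement $\lambda^\vee$, define the adjoint maps
$$
\Phi_{j,\lambda}(v):=s_\lambda\cdot\pr_*\pr'^*v,\qquad \Psi_{j,\lambda}(a):=\pr'_*\pr^*(s_\lambda\cdot a),\qquad v\in H^*(X_j),\ a\in H^*(X).
$$
Both are $H^*(J)$-linear and preserve tautological classes. Indeed, $\Gamma_j$ is the zero locus of a regular section of $W^\vee\otimes(E/S)^\vee$ in a Grassmann bundle over $X$, and of $S^\vee\otimes(F^\vee/W)^\vee$ in a Grassmann bundle over $X_j$.

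Let $L\in J_j$, and let $y\in X_j$ be the unique point above it. The fiber $X_L=\pi^{-1}(L)$ is $\Gr(k,\delta+j)$.
Over the open set where $h^1\leq j$, the map $\pr$ is the inclusion of $\pi^{-1}(J_j)$, with normal bundle $\Hom(H^0(L)/S,H^1(L))$.
The self-intersection formula and Pieri's rule give
\begin{equation} \label{eqn-fiber}
\Phi_{j,\lambda}([y])=s_\lambda\cap[X_L],\qquad \Phi_{j,\lambda}(1)\big|_{X_L}=(-1)^{j(\delta-i)}s_{\lambda^+},
\end{equation}
where $\lambda^+$ is $\lambda$ preceded by $j$ parts equal to $\delta-i$.

\begin{Proposition}[cf. \cite{Jia}] \label{Prop-decomp}
The map $\Phi=\bigoplus_{j,\lambda}\Phi_{j,\lambda}:\bigoplus_{j,\lambda}H^*(X_j)\to H^*(X)$ is an isomorphism.
It maps $\bigoplus\cT_j$ onto $\cT$ and $\bigoplus\cN_j$ onto $\cN$. In particular, $H^*(X)=\cT\oplus\cN$.
\end{Proposition}

\begin{proof}
Let $\cK$ and $\cK_j$ be the derived direct images on $J$ of $\bQ_X[\rho]$ and $\bQ_{X_j}[\rho_j]$.
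By \eqref{eqn-small}, $\cK_j$ is the intersection complex of the closure of $J_j$.
Put $n_\lambda=2|\lambda|-i(\delta-i)$. Pullback, cup product and proper pushforward are defined on complexes, so our maps come from morphisms
$$
\Phi_{j,\lambda}:\cK_j[-n_\lambda]\to\cK,\qquad \Psi_{j,\lambda^\vee}:\cK\to\cK_j[-n_\lambda].
$$
The composition $\Psi_{j',\mu^\vee}\Phi_{j,\lambda}$ lies in $\Hom(\cK_j,\cK_{j'}[n_\lambda-n_\mu])$.
It vanishes if $n_\lambda<n_\mu$, because both sheaves are perverse. It also vanishes if $n_\lambda=n_\mu$ and $j\neq j'$, because the two sheaves have no common simple summand.
If $n_\lambda=n_\mu$ and $j=j'$, it is determined by its restriction to $J_j$. By \eqref{eqn-fiber} it is the scalar
$$
\pm\int_{X_L}s_{\lambda^+}s_{\mu^\vee},
$$
which is $\pm1$ for $\lambda=\mu$ and zero otherwise.

So $\Psi\Phi$ is triangular and invertible, and $\Phi$ is a split injection of complexes.
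At a point of $J_c$, the stalks of its source and target have total dimensions $\sum_i\binom\delta i\binom c{k-i}$ and $\binom{c+\delta}k$. These are equal, so $\Phi$ is an isomorphism.

On cohomology, the adjoint $\Psi$ is then an isomorphism too.
Comparing dimensions, the inclusions $\Phi(\bigoplus\cT_j)\subset\cT$ and $\Psi(\cT)\subset\bigoplus\cT_j$ are equalities. Taking orthogonal complements in the second one gives $\cN=\Phi(\bigoplus\cN_j)$.
\end{proof}

\subsection{Invariants with non-tautological insertions}

For every $\delta$, we have now seen that $H^{>0}(J)$ annihilates $\cN$. So in an invariant with an insertion from $\cN$, we may assume that the tautological insertions lie in $\Lambda$.

\begin{Theorem} \label{Thm-N}
Consider an invariant of degree $m$ with $l\geq1$ insertions from $\cN$, and further insertions $a_1,\dots,a_n\in\Lambda$.
\begin{enumerate}
\item If $l=1$, it vanishes.
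\item If $\delta\leq0$ and $m>0$, it vanishes.
\item Let $\delta>0$ and $l\geq2$, and let the insertions from $\cN$ be $\Phi_{j_\kappa,\lambda^\kappa}(v_\kappa)$, with $v_\kappa\in\cN_{j_\kappa}$, $1\leq\kappa\leq l$.
The invariant vanishes unless all $j_\kappa$ are equal to one $j$. In that case it is
$$
\int_{X_j}v_1\cdots v_l\ \cdot\ \int_{X_L}s_{\lambda^l}\cdot\big[\Phi_{j,\lambda^1}(1),\dots,\Phi_{j,\lambda^{l-1}}(1),a_1,\dots,a_n\big]_m ,
$$
for any $L\in J_j$. In particular, it vanishes for $l\geq3$ unless $\rho_j=0$.
\end{enumerate}
\end{Theorem}

All entries of the bracket in 3) are tautological, so the bracket is given by Thm.~\ref{Thm-product} and the divisor equation.

\begin{proof}
1) follows from Lemma~\ref{Lemma-ambient}.
For $l\geq2$, let $Z$ be the pushforward to $X^l$ of the virtual class capped with the classes $\ev^*a_1,\dots,\ev^*a_n$.
It is an algebraic cycle class supported on $X\times_J\dots\times_JX$.

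2): Since $\cN\subset H^\rho(X)$, only the part of $Z$ of dimension $l\rho/2$ contributes.
As $m>0$, the cycle lies over the locus where $h^0(L)>k$.
Consider a nonempty stratum where $h^0(L)=c>k$, and let $w\geq0$ be its dimension. Then
$$
\rho-w=(c-k)(c+k-\delta)>2k(c-k).
$$
Over this stratum, the fiber power has dimension $w+lk(c-k)<w+l(\rho-w)/2\leq l\rho/2$. So the relevant part of $Z$ is zero.

3): Multiply $Z$ by the classes $s_{\lambda^\kappa}$, take the refined pullback to $\prod_\kappa\Gamma_{j_\kappa}$, and push forward to $\prod_\kappa X_{j_\kappa}$.
We get a cycle class $\Xi$ on $X_{j_1}\times_J\dots\times_JX_{j_l}$, such that
\begin{equation} \label{eqn-Xi}
\big\langle\Phi_{j_1,\lambda^1}(v_1),\dots,\Phi_{j_l,\lambda^l}(v_l),a_1,\dots,a_n\big\rangle_m=\int_\Xi v_1\boxtimes\dots\boxtimes v_l
\end{equation}
for \emph{all} classes $v_\kappa\in H^*(X_{j_\kappa})$.
When $v_\kappa\in\cN_{j_\kappa}$, only the part $\Xi_0$ of dimension $w=\frac12\sum_\kappa\rho_{j_\kappa}$ contributes.

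By \eqref{eqn-small}, the part of the fiber product over a nonempty stratum $J_c$ has dimension
$$
\rho_c+\sum_\kappa j_\kappa(c-j_\kappa)\ \leq\ w-\frac{l-2}2\,\rho_c ,
$$
with equality only if all $j_\kappa$ equal $c$.
Hence $\Xi_0=0$, unless all $j_\kappa$ equal one $j$ and either $l=2$ or $\rho_j=0$. If $l\geq3$ and $\rho_j>0$, then also $\int v_1\cdots v_l=0$ for degree reasons, so the formula holds.

In the remaining cases $w=\rho_j$, and $\Xi_0$ is a linear combination of the connected components of the diagonal $X_j\subset X_j^l$.
Each component contains a point $y$ above some $L\in J_j$. Its coefficient is $\int_\Xi1\boxtimes\dots\boxtimes1\boxtimes[y]$.
By \eqref{eqn-Xi} and \eqref{eqn-fiber}, this is the integral over $X_L$ in the statement.
The integrand is tautological by Lemma~\ref{Lemma-ambient}, so the integral does not depend on $L$.
Therefore $\Xi_0$ is this multiple of the diagonal, and 3) follows.
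\end{proof}

\subsection{The module structure}

For $\delta\leq0$, Thm.~\ref{Thm-N} says that small quantum multiplication by a class in $\cN$ is the cup product. We now make the case $\delta>0$ explicit.
Here $q$ has positive degree, so $*$, $\sharp$ and $\flat$ are defined over $\bQ[q]$. Let
$$
\sB_i:=\bQ[q][x_1,\dots,x_i]^{S_i}\Big/\Big\{f\ \Big|\ f\prod_{1\leq a<b\leq i}(x_a-x_b)\in(x_1^\delta-\bar q,\dots,x_i^\delta-\bar q)\Big\}.
$$
Multiplication by the Vandermonde determinant identifies $\sB_i$ with $\bigwedge^i\big(\bQ[q][x]/(x^\delta-\bar q)\big)$. So it is free over $\bQ[q]$, with basis the $s_\lambda$ for $\lambda$ inside the $i\times(\delta-i)$ rectangle.
For $0<i<\delta$, this is the abelianized presentation of the small quantum cohomology of $\Gr(i,\delta)$, with parameter $(-1)^jq$ \cite{BCK,ZZ}. For $i=0$ and $i=\delta$ it is $\bQ[q]$.

\begin{Theorem} \label{Thm-module}
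Let $\delta>0$. Identify $\cN[q]$ with $\bigoplus_{i+j=k}\cN_j\otimes\sB_i$, by $\Phi_{j,\lambda}(v)\leftrightarrow v\otimes s_\lambda$.
Then quantum multiplication by $a\in\sA$ acts on $\cN_j\otimes\sB_i$ as multiplication by
$$
\bar a:=a^\sharp(x_1,\dots,x_i,0,\dots,0)\mod H^{>0}(J)
$$
on the second factor.
\end{Theorem}

\begin{proof}
Write $\bar a\,s_\lambda=\sum_\mu n_\mu s_\mu$ in $\sB_i$.
By Thm.~\ref{Thm-N} 1), both $a*\Phi_{j,\lambda}(v)$ and $\sum_\mu n_\mu\Phi_{j,\mu}(v)$ lie in $\cN[q]$.
By Thm.~\ref{Thm-N} 3), they have the same pairing with every class in $\cN$, provided that
\begin{equation} \label{eqn-restrict}
\big(a*\Phi_{j,\lambda}(1)\big)\big|_{X_L}=\sum_\mu n_\mu\,\Phi_{j,\mu}(1)\big|_{X_L},\qquad L\in J_j .
\end{equation}
So it suffices to prove \eqref{eqn-restrict}.

Restriction to $X_L=\Gr(k,\delta+j)$ sets $H^{>0}(J)$ to zero, and then applies the map $\bigwedge^k\bQ[x]\to\bigwedge^k(\bQ[x]/x^{\delta+j})$.
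When $\theta=0$, the operator $1-\bar q\,\sP$ fixes $x^n$ for $n<\delta$, and sends $x^n$ to $x^{n-\delta}(x^\delta-\bar q)$ for $n\geq\delta$.
By Prop.~\ref{Prop-closed}, the map $\sharp$ therefore induces an isomorphism
$$
H^*(X_L)[q]\cong{\textstyle\bigwedge^k}\,\sU,\qquad \sU:=\bQ[q][x]\big/\big(x^j(x^\delta-\bar q)\big).
$$
By Thm.~\ref{Thm-product}, quantum multiplication by $a$ on tautological classes induces multiplication by $a^\sharp$ on $\bigwedge^k\sU$.

Let $\sU'=(x^\delta-\bar q)\sU$. It is free of rank $j$ over $\bQ[q]$, and $x$ is nilpotent on it.
The class $s_{\lambda^+}$ corresponds to $\xi\wedge x^{\lambda_1+i-1}\wedge\dots\wedge x^{\lambda_i}$, where $\xi$ is a generator of $\bigwedge^j\sU'$ independent of $\lambda$. It lies in
$$
\xi\wedge{\textstyle\bigwedge^i}\,\sU\cong{\textstyle\bigwedge^i}(\sU/\sU')\cong\sB_i ,
$$
where it corresponds to $s_\lambda$.
The $n$-th power sum acts on $\bigwedge^k\sU$ as the derivation induced by $x^n$, which annihilates $\xi$ for $n\geq1$.
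Hence any symmetric polynomial $f$ acts on this subspace as $f(x_1,\dots,x_i,0,\dots,0)$. In view of \eqref{eqn-fiber}, this proves \eqref{eqn-restrict}.
\end{proof}

The product of two classes $b,b'\in\cN$ is now determined as well. Its component in $\cT$ is given by $\int_Xa\,(b*b')=\int_X(a*b)\,b'$, for $a\in\cT$. Its component in $\cN$ is given by Thm.~\ref{Thm-N} 3), and is zero unless some $X_j$ is a finite nonempty set.

\section{Ring presentation}

In this section, $\delta$ is arbitrary and $\tau=0$.

\subsection{Pad\'e approximants} \label{Sec-Pade}

For $0\leq n<\delta$, set $Q_n=x^n$ and $P_n=0$. For $n\geq\max(0,\delta)$, put $l=n-\delta$ and
$$
Q_n(x)=\sum_{c=0}^n\binom nc\frac{(n+l-c)!}{(n+l)!}\,(-\theta)^cx^{n-c},\qquad
P_n(x)=\sum_{c=0}^l\binom lc\frac{(n+l-c)!}{(n+l)!}\,\theta^cx^{l-c}.
$$
Up to powers of $x$, these are the denominator and numerator of the Pad\'e approximant of type $[l/n]$ of $e^y$, at $y=\theta/x$. The classical remainder formula \cite[\S1.2]{BG} reads
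\begin{equation} \label{eqn-Pade}
\omega Q_n-P_n=\frac{(-1)^n\,n!\,l!}{(n+l)!\,(n+l+1)!}\,\theta^{2n+1-\delta}\,x^{-n-1}+O(x^{-n-2}).
\end{equation}
In particular, $P_n=\sP Q_n$ for all $n\geq0$.
Recall that for $n_i=\lambda_i+k-i$ we defined
$$
Q_\lambda=\frac{\det(Q_{n_i}(x_j))}{\Delta},\qquad \nu(\lambda)=\sum_{i:\,n_i\geq\delta}(2n_i+1-\delta).
$$
Since $Q_n$ is monic of degree $n$, the $Q_\lambda$ form a basis of $\sA$ over $H^*(J)$.

\begin{Proposition} \label{Prop-classical}
The kernel of $\sA\to\cT$ is $\bigoplus_\lambda\Ann(\theta^{\nu(\lambda)})\cdot Q_\lambda$, where the annihilators are taken in $H^*(J)$.
\end{Proposition}

\begin{proof}
The Poincar\'e pairing is nondegenerate on $\cT$, by Lemma~\ref{Lemma-Lefschetz} and Prop.~\ref{Prop-decomp}.
By Thm.~\ref{Thm-product} at $q=0$ and Poincar\'e duality on $J$, the kernel is therefore the radical of the $H^*(J)$-valued form $\Tr(ab)|_{q=0}$.
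Up to sign, this form is the $k$-th exterior power of the form $\Res(\omega pp')$ on polynomials in one variable.

By \eqref{eqn-Pade}, for $n\geq\max(0,\delta)$ the polynomial $Q_n$ is orthogonal to all polynomials of lower degree, and $\Res(\omega Q_n^2)$ is a nonzero rational multiple of $\theta^{2n+1-\delta}$.
The Gram matrix of $1,x,\dots,x^{\delta-1}$ is $(c_{a+b+1-\delta})_{0\leq a,b<\delta}$. It is triangular with respect to the antidiagonal, where its entries are $1$, so it is invertible.

Hence the Gram matrix of the $Q_\lambda$ is block diagonal, with one block for each value of the set $\{n_i\mid n_i\geq\delta\}$. Each block is $\theta^{\nu(\lambda)}$ times a matrix which is invertible over $\bQ[\theta]$. The result follows.
\end{proof}

\subsection{Quantum relations}

\begin{Theorem} \label{Thm-presentation}
For all $g,r,d$, the map $f\mapsto(1^\sharp f)^\flat$ induces an isomorphism of $H^*(J)[\![q]\!]$-algebras
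$$
\sA[\![q]\!]/\cJ\ \cong\ (\cT[\![q]\!],*),
$$
where $\cJ$ is generated by the elements $\alpha\,Q_\lambda^\sharp$, for all $\lambda$ and all $\alpha\in\Ann(\theta^{\nu(\lambda)})$.
If $d\geq g-1$, then
$$
Q_\lambda^\sharp=\frac1\Delta\det\big(Q_{n_i}(x_j)-\bar q\,P_{n_i}(x_j)\big).
$$
\end{Theorem}

\begin{proof}
The map $\sA[\![q]\!]\to\cT[\![q]\!]$ is surjective, and it is a ring homomorphism by Thm.~\ref{Thm-product}. Let $\cJ'$ be its kernel, and let $\cJ_0$ be the kernel in Prop.~\ref{Prop-classical}.
By definition, $1^\sharp\cdot\cJ'=(\cJ_0[\![q]\!])^\sharp$. As $\cJ'$ is an ideal and $1^\sharp$ is a unit, we get $\cJ'=(\cJ_0[\![q]\!])^\sharp$.
So $\cJ$ is contained in $\cJ'$, and is $q$-adically dense in it.
Ideals of $\sA[\![q]\!]$ are closed, since this ring is a finite module over the complete Noetherian ring $\Lambda[\![q]\!]$. Hence $\cJ=\cJ'$.

The last statement follows from Prop.~\ref{Prop-closed} 1) and the identity $P_n=\sP Q_n$.
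\end{proof}

\end{document}
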